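\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\cotr}{cotr}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\tL}{\widetilde{\Lambda}}

\title{Gaps in the self-extensions of simple modules for finite groups}
\author{Claude}
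\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple module for a finite group which has a nonsplit self-extension has nonzero self-extension groups in infinitely many degrees, and it has been conjectured that it has them in every degree. We disprove this conjecture. For each prime $p \geq 11$ we construct a finite solvable group with an absolutely simple module in characteristic $p$ whose self-extension groups are nonzero in degrees $1$, $2$, $3$ and zero in degrees $4$ through $p-4$. We also show that for $p$-solvable groups the conjecture holds in degrees below $4$. The construction transports self-extension groups, which can be regarded as derived coshadows, from a ring of $2 \times 2$ matrices to a finite group by successive changes of rings.
\end{abstract}

\maketitle

\section{Introduction}

In the cohomology of finite groups, one nonzero class tends to produce many others. A class of degree one has a Bockstein, the Bockstein has powers, and these can be multiplied by the class we began with. For a cyclic group of odd prime order this process accounts for the entire cohomology ring, and it leaves no degree empty. One might expect the same of the self-extension groups $\Ext^i(S,S)$ of any simple module $S$, once there is a class in degree one to start from.

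Questions of this kind have a long history for finite-dimensional algebras. Building on work of Lenzing \cite{Len69}, Igusa, Liu, and Paquette \cite{ILP11} used the Hattori--Stallings trace to show that over an algebraically closed field, a simple module with $\Ext^1(S,S) \neq 0$ has infinite projective dimension. Liu and Morin \cite{LM04} asked whether $\Ext^i(S,S)$ must be nonzero for infinitely many $i$. For group algebras this follows from finite generation of cohomology \cite{Eve91}, so the natural question there is whether any degree can be skipped. That question was raised by Erdmann, Kl\'asz, and Marczinzik \cite{EKM23}, who showed that no degree is skipped in a tame block and reported computer evidence for groups of small order. Cruz and Marczinzik state it as follows.

\begin{conj}[{\cite[Conjecture 2.2]{CM26}}]
\label{conj:main}
Let $G$ be a finite group, $K$ a field, and $S$ a simple $KG$-module. If $\Ext^1_{KG}(S,S) \neq 0$, then $\Ext^i_{KG}(S,S) \neq 0$ for all $i \geq 1$.
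\end{conj}

We show that the conjecture is false, and that the gaps can be arbitrarily long.

\begin{thm}
\label{thm:main}
For every prime $p \geq 11$ there are a finite solvable group $G$, with a normal Sylow $p$-subgroup, and an absolutely simple $\Fp G$-module $S$ such that
\[
	\dim \Ext^i_{\Fp G}(S,S) =
	\begin{cases}
		1, & i = 1, \\
		2, & i = 2, \\
		1, & i = 3, \\
		0, & 4 \leq i \leq p-4.
	\end{cases}
\]
\end{thm}

By extension of scalars, Conjecture~\ref{conj:main} fails over every field of characteristic at least $11$. For solvable groups the gap cannot begin any earlier.

\begin{thm}
\label{thm:low}
Let $G$ be a finite group and $S$ an absolutely simple module in characteristic $p$ with $\Ext^1(S,S) \neq 0$. Then $\Ext^2(S,S) \neq 0$. If $S$ lifts to characteristic zero, and in particular if $G$ is $p$-solvable, then also $\Ext^3(S,S) \neq 0$.
\end{thm}

Parts of our argument can be phrased in terms of Barhite's theory of coshadows and cotraces \cite{Bar23}, which extends work of Lipman \cite{Lip87} and is dual to Ponto's theory of shadows and traces \cite{Pon10}. In that language, self-extension groups are the derived coshadow of the bimodule $\End(S)$. A ring homomorphism induces a cotrace on them, and the cotrace is invertible when the homomorphism is a Morita equivalence. Much less is needed if we care about only one module and a finite range of degrees: it is enough that the failure of Morita equivalence be invisible to that module in that range. This leaves a great deal of room to change the ring.

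We start with a ring of $2 \times 2$ matrices over $\Zp[x]$ which has the desired self-extensions but is infinite. We make it finite in two steps, first truncating in $x$ and then in $p$. Truncating a ring ordinarily creates new self-extensions. To prevent this we adjoin new idempotents, through which the new relations are made to factor. The complex that governs the first truncation is built from a cotrace. We then unroll the resulting ring around a long cycle, so that its group of units has the same self-extensions as the ring in low degrees. Apart from the first truncation, this procedure applies to a large class of rings (Theorem~\ref{thm:realization}).

Several of the techniques are adapted from elsewhere. The matrix ring is modeled on the Auslander orders of \cite{BD11}, and the use of new idempotents is suggested by stratifying ideals \cite{CPS96} and derived quotients \cite{BCL18}. Replacing a unital ring by a ring of triangular matrices goes back to Segal's unravelling of a category \cite{Seg68} and to Suslin's work on excision \cite{Sus95}. The comparison between a ring and its unit group uses the torus weight argument of Quillen \cite{Qui72}, and it is an elementary relative of the theorem of Dundas and McCarthy on stable $K$-theory \cite{DM94}. We prove the versions that we need.

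In Section~\ref{sec:coshadows} we recall traces and cotraces and introduce our matrix ring. The two truncations are carried out in Section~\ref{sec:cutoffs}, and in Section~\ref{sec:triangular} we simplify the degree zero part of the result. We pass to finite groups and prove Theorem~\ref{thm:main} in Section~\ref{sec:groups}. Finally, Section~\ref{sec:low} contains the proof of Theorem~\ref{thm:low} and the cases that remain open.

\section{Shadows, coshadows, and self-extensions}
\label{sec:coshadows}

We begin with the part of the theory of traces and cotraces that we will use. Until Section~\ref{sec:low}, $p$ is an odd prime and unadorned tensor products are over the $p$-adic integers $\Zp$. Complexes are indexed homologically, and a complex is \emph{$n$-connective} if its homology vanishes below degree $n$.

\subsection{Traces and cotraces}

The \emph{shadow} of a bimodule $M$ over a ring $B$ is $M/[B,M]$, and its \emph{coshadow} is the set of $m \in M$ with $bm = mb$ for all $b \in B$. Equivalently, the coshadow is the set of bimodule maps $B \to M$. A $(B,C)$-bimodule which is right dualizable, i.e.~finitely generated and projective over $C$, gives rise to traces from shadows over $B$ to shadows over $C$, and to cotraces between coshadows in the opposite direction \cite{Bar23}.

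\begin{example}
\label{ex:cotrace}
Let $F$ be a right dualizable $(B,C)$-bimodule, with dual $F^*$ and dual bases $a_i$ and $a_i^*$. Lipman's cotrace sends a central element $r$ of $C$ to multiplication by $r$ on $F$, that is, to
\[
	\cotr(r) = \sum_i a_i r \otimes a_i^* \in F \otimes_C F^* \cong \End_C(F).
\]
This element lies in the coshadow over $B$. Consequently any bimodule map $F \otimes_C F^* \to E$ gives a bimodule map $B \to E$, sending $1$ to the image of $\cotr(1)$.
\end{example}

The derived shadow and coshadow are Hochschild homology and cohomology. With coefficients in a tensor product of modules, or in the homomorphisms between two modules, they become $\Tor$ and $\Ext$ groups. A ring homomorphism $B \to A$ makes $A$ a right dualizable $(B,A)$-bimodule, and the resulting trace and cotrace are the change of rings maps
\[
	\Tor_i^B(S',S) \to \Tor_i^A(S',S) \qquad\text{and}\qquad \Ext^i_A(S,M) \to \Ext^i_B(S,M).
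\]
They are invertible under a hypothesis that involves $S$ alone, which we think of as a local form of Morita invariance.

\begin{lem}
\label{lem:local}
Let $B \to A$ be a ring homomorphism and $S$ a left $A$-module such that $A \Lot_B S \to S$ is an isomorphism on $H_i$ for $i \leq \ell$. Then the trace and cotrace above are isomorphisms for $i \leq \ell$, for all right $A$-modules $S'$ and left $A$-modules $M$. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
The fiber of $A \Lot_B S \to S$ is $(\ell+1)$-connective. Apply $S' \Lot_A -$ and $\mathbf{R}\!\Hom_A(-,M)$.
\end{proof}

For finite-dimensional modules over a group algebra, the pairing between coshadows and shadows is the perfect pairing between $\Ext^i(S,M)$ and $\Tor_i(M^*,S)$. We can therefore do all of our computations with shadows.

\subsection{Pointed rings}

Each of our rings comes with a distinguished module of rank one.

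\begin{defn}
A \emph{pointed ring} is a nonnegatively graded $\Zp$-algebra $B$ together with an idempotent $e \in B_0$ such that $B_0 e = \Zp e$ is free of rank one. We write $f = 1-e$. The degree zero component of $ebe$ has the form $\varepsilon(b)e$, and since $fB_0e = 0$, the map $\varepsilon : B \to \Zp$ is a ring homomorphism. We use it to regard $\Zp$ as a left and right $B$-module, and we set
\[
	\Sh_i(B) := \Tor_i^B(\Zp,\Zp).
\]
\end{defn}

\begin{example}
\label{ex:order}
Let $\cO = \Zp[x]$, let $I$ be the ideal $(px,x^2)$, and let $R = \Zp + I$. Consider the subring
\[
	B = \begin{pmatrix} \cO & \cO \\ I & R \end{pmatrix}
\]
of $M_2(\cO)$. Give $x^j$ degree $2j$ on the diagonal, degree $2j+1$ in the upper right corner, and degree $2j-1$ in the lower left corner. With $e = e_{11}$, this is a pointed ring. The scalar matrix $z = x^2$ is a central element of degree $4$, and $B$ is finitely generated and torsion-free over $\Zp[z]$.
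\end{example}

\begin{prop}
\label{prop:order}
The ring of Example~\ref{ex:order} has $\Sh_0(B) = \Zp$, $\Sh_1(B) \cong \Sh_2(B) \cong \Fp$, and $\Sh_i(B) = 0$ for $i \geq 3$.
\end{prop}

\begin{proof}
Write left modules as columns, so that $Be = (\cO; I)$ and $Bf = (\cO; R)$. We have $\Zp \otimes_B Be = \Zp$ and $\Zp \otimes_B Bf = 0$. There are exact sequences
\[
	0 \to Be \xrightarrow{x} Be \to M \to 0, \qquad 0 \to Be \to Bf \to M' \to 0,
\]
where $M = (\Zp; I/xI)$ and $M' = (0; \Zp)$. Thus $\Tor^B_*(\Zp,M)$ is $\Zp$ in degrees $0$ and $1$, and $\Tor_*^B(\Zp,M')$ is $\Zp$ in degree $1$; both vanish in all other degrees.

The kernel of $M \to \Zp$ is $(0; I/xI)$. As $I/xI \cong \Zp \oplus \Fp$, with generators $px$ and $x^2$, and $I$ acts on it by zero, this kernel is $M' \oplus M'/pM'$. Hence $\Sh_i(B) = 0$ for $i \geq 3$, and there is an exact sequence
\[
	0 \to \Sh_2(B) \to \Zp \oplus \Fp \to \Zp \to \Sh_1(B) \to 0.
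\]
The kernel of $Be \to \Zp$ is $(x\cO; I)$, so
\[
	\Sh_1(B) = \Zp \otimes_B (x\cO; I) = x\cO/(x^2\cO + I) \cong \Fp.
\]
The middle map is therefore injective on $\Zp$ and zero on $\Fp$, and $\Sh_2(B) \cong \Fp$.
\end{proof}

\section{Cutoffs}
\label{sec:cutoffs}

In this section we replace the ring of Example~\ref{ex:order} by one whose augmentation has finite kernel, without changing $\Sh_i$ in a prescribed range. Fix an integer $\ell \geq 1$.

\subsection{The ring associated to a cutoff}

The input is a complex of bimodules which is invisible to the module $\Zp$, apart from its last term, and which has a small quotient with the same homology.

\begin{defn}
\label{defn:cutoff}
A \emph{cutoff} for a pointed ring $B$ consists of a complex
\[
	V = (V_\ell \xrightarrow{d} \cdots \xrightarrow{d} V_1 \xrightarrow{d} V_0)
\]
of nonnegatively graded $B$-bimodules and degree-preserving maps, a graded subcomplex of bimodules $V'$, a homogeneous central non-zero-divisor $h \in B$, and a graded ideal $\mathfrak{a}$ containing $h$, such that:
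\begin{enumerate}[label=(\roman*)]
	\item $V_0$ is an ideal of $B$, and for $i \geq 1$ the right module $V_i$ is a direct sum of copies of $fB$;
	\item $H_i(V') = 0$ for $i < \ell$;
	\item $\mathfrak{a}$ annihilates $W := V/V'$ on both sides;
	\item either $\deg h > 0$, or every $V_ie$ is concentrated in positive degrees.
\end{enumerate}
\end{defn}

We associate a ring to a cutoff as follows. Let $N$ be the $\Zp$-algebra with basis $\epsilon_1, \ldots, \epsilon_\ell, n_1, \ldots, n_{\ell-1}$, where the $\epsilon_i$ are orthogonal idempotents, $n_i \in \epsilon_i N \epsilon_{i+1}$, and $n_in_{i+1} = 0$. We place $N$ in degree zero, and set
\[
	B' = B/hV_0', \quad C = (B/\mathfrak{a}) \otimes N, \quad X = (B/\mathfrak{a}) \otimes (\epsilon_1 N/n_1N), \quad Y = \bigoplus_{i=1}^{\ell} W_i,
\]
with $n_1 = 0$ if $\ell = 1$. Then $X \cong B/\mathfrak{a}$ is a $(B',C)$-bimodule. We make $Y$ a $(C,B')$-bimodule by letting $\epsilon_i$ project onto $W_i$ and letting $n_i$ act by $d : W_{i+1} \to W_i$, and we raise its grading by $\deg h$.

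Multiplication by $h$ identifies $W_0$ with the ideal $hV_0/hV_0'$ of $B'$. The formula $a \otimes y \mapsto h\, a\, d(\epsilon_1 y)$ thus defines a graded bimodule map $X \otimes_C Y \to B'$. Its image annihilates $X$ and $Y$, because $h \in \mathfrak{a}$. Together with the zero map $Y \otimes_{B'} X \to C$, it therefore makes
\begin{equation}
\label{eq:cutoff_ring}
	A = \begin{pmatrix} B' & X \\ Y & C \end{pmatrix}
\end{equation}
an associative graded ring. By (iv), both $hV_0'e$ and $Ye$ lie in positive degrees, so $A$ is pointed by the image of $e$ in $B'$.

\begin{prop}
\label{prop:cutoff}
For the ring \eqref{eq:cutoff_ring}, $\Sh_i(A) \cong \Sh_i(B)$ for all $i \leq \ell$.
\end{prop}

\begin{proof}
Let $g \in A$ be the identity of $C$. Choose a projective resolution $P$ of the left $B$-module $\Zp$, put $L = A(1-g) \otimes_B P$, and let $Q$ be the cone of the multiplication map
\[
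	Ag \Lot_C gL \to L.
\]
Then $gQ$ is acyclic. Since $\varepsilon(g) = 0$, we have $\Zp \Lot_A Ag = 0$, and so
\begin{equation}
\label{eq:Q}
	\Zp \Lot_A Q \simeq \Zp \Lot_A L \simeq \Zp \Lot_B \Zp.
\end{equation}

Next we compute $(1-g)Q$ as a complex of $B$-modules. Tensoring the exact complex
\[
	0 \to \epsilon_\ell N \to \cdots \to \epsilon_2 N \to \epsilon_1 N \to \epsilon_1N/n_1N \to 0
\]
of $\Zp$-free modules with $B/\mathfrak{a}$ gives a resolution of $X$ by $(B,C)$-bimodules which are projective over $C$. As $gL = Y \otimes_B P$, it follows that $(1-g)Q \simeq W^+ \otimes_B P$, where
\[
	W^+ = (W_\ell \to \cdots \to W_1 \xrightarrow{hd} B').
\]
The map $B \to W^+$ carries $hV_0 \cong V_0$ into the subcomplex $W$, and it induces the identity on the quotients $B/hV_0$. Its cone is therefore quasi-isomorphic to the cone of the composite $V_0 \to V \to W$. The cone of $V_0 \to V$ becomes acyclic after applying $- \otimes_B P$, by (i). The cone of $V \to W$ is $(\ell+1)$-connective, by (ii). Hence the cone of
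\[
	\Zp \simeq B \otimes_B P \to W^+ \otimes_B P
\]
is $(\ell+1)$-connective.

We conclude that $H_i(Q) = 0$ for $1 \leq i \leq \ell$, and that $H_0(Q) \cong \Zp$ as a $B$-module. Since $g$ annihilates $H_0(Q)$ and $A/AgA$ is a quotient of $B$, this is an isomorphism of $A$-modules. The fiber of $Q \to \Zp$ is thus $(\ell+1)$-connective, and the result follows from \eqref{eq:Q}.
\end{proof}

\subsection{A cutoff from a cotrace}

We first dispose of the variable $x$. A cotrace exhibits $B$ as a summand of a bimodule of the kind allowed in Definition~\ref{defn:cutoff}, once $z$ is inverted.

\begin{prop}
\label{prop:first_cut}
Let $B$ be the ring of Example~\ref{ex:order}. There is a pointed ring $A$, free of finite rank over $\Zp$, with $\Sh_i(A) \cong \Sh_i(B)$ for $i \leq \ell$.
\end{prop}

\begin{proof}
Let $F = \cO^2$ be the module of columns, with standard basis $u_1, u_2$ in degrees $1$ and $0$. It is a $(B,\Zp[z])$-bimodule, free over $\Zp[z]$ on the $u_i$ and $xu_i$. Regard $fB = (I,R)$ as a module of rows, and let
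\[
	E = F \otimes_{\Zp[z]} fB.
\]
As a right $B$-module, $E \cong (fB)^4$. Since $M_2(z\cO) \subseteq B$, there is a bimodule map $\mu : E \to B$ given by $\mu(a \otimes b) = z\,ab$.

The dual $F^*$ is the module of all rows over $\cO$, where a row $b$ is evaluated on a column $a$ by taking the coefficient of $x$ in $ba \in \Zp[z] \oplus \Zp[z]x$. In these terms the cotrace of Example~\ref{ex:cotrace} is
\[
	\cotr(1) = \sum_{i=1}^2 \left( u_i \otimes xu_i^T + xu_i \otimes u_i^T \right).
\]
Multiplication by $x^3$ is a map $F^* \to fB$ of $(\Zp[z],B)$-bimodules. We obtain a homogeneous bimodule map $\iota : B \to E$ with
\[
	\iota(1) = \sum_{i=1}^2 \left( u_i \otimes x^4u_i^T + xu_i \otimes x^3u_i^T \right), \qquad \mu\iota = 2z^3.
\]
Let $V$ be the complex
\[
	\cdots \xrightarrow{2z^3 - \iota\mu} E \xrightarrow{\iota\mu} E \xrightarrow{2z^3 - \iota\mu} E \xrightarrow{\mu} B
\]
with $\ell$ copies of $E$, their gradings raised so that the differentials preserve degree. After inverting $z$, the map $\iota\mu/2z^3$ is idempotent and $V$ is exact except at $V_\ell$. For $i < \ell$, the graded $\Zp[z]$-module $H_i(V)$ is finitely generated and killed by a power of $z$, so it vanishes in all sufficiently large degrees, say in degrees at least $D$. We may assume $D \geq 3$, so that $zB_j = B_{j+4}$ for $j \geq D$.

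Then $V' = V_{\geq D}$, $h = z^D$, and $\mathfrak{a} = B_{\geq 4D}$ form a cutoff, where the subscripts refer to the internal grading. We have $B' = B/B_{\geq 5D}$. The homogeneous components of $B$ and $E$ are free of finite rank over $\Zp$, so all four entries of \eqref{eq:cutoff_ring} are as well. Now apply Proposition~\ref{prop:cutoff}.
\end{proof}

\subsection{A cutoff at the prime}

The second truncation works for any pointed ring whose shadows are finite. The subcomplex $V'$ below is a variant of the d\'ecalage construction of \cite{BO78}.

\begin{prop}
\label{prop:second_cut}
Let $B$ be a pointed ring, free of finite rank over $\Zp$, such that $\Sh_i(B)$ is finite for $1 \leq i \leq \ell$. There is a pointed ring $A$ whose augmentation has finite kernel, with $\Sh_i(A) \cong \Sh_i(B)$ for $i \leq \ell$.
\end{prop}

\begin{proof}
Let $V$ be the bar complex with $V_0 = \ker\varepsilon$ and
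\[
	V_i = Bf \otimes (fBf)^{\otimes (i-1)} \otimes fB \qquad (i \geq 1),
\]
which for the moment we do not truncate. Its terms are free of finite rank over $\Zp$, and it satisfies (i) and (iv) of Definition~\ref{defn:cutoff}.

We claim that $H_i(V)$ is finite for $i < \ell$. Suppose that $i$ is minimal such that $H := H_i(V) \otimes \mathbb{Q}_p$ is nonzero. The complex $Vf$ is the augmented bar resolution of the right $fBf$-module $Bf$, so $Hf = 0$. Thus $\ker\varepsilon$ acts on the right of $H$ by raising degrees, and $H \otimes_B \Zp \neq 0$. On the other hand, minimality of $i$ and condition (i) give
\[
	H \otimes_B \Zp \cong H_i(V \Lot_B \Zp) \otimes \mathbb{Q}_p \cong H_i(V_0 \Lot_B \Zp) \otimes \mathbb{Q}_p \cong \Sh_{i+1}(B) \otimes \mathbb{Q}_p.
\]
Hence $i \geq \ell$, as claimed.

Now discard the terms beyond $V_\ell$, and choose $c \geq 1$ so that $p^c$ kills $H_i(V)$ for $i < \ell$. Put $m_i = (\ell - i)c$, and define
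\[
	V_0' = p^{m_0}V_0, \qquad V_i' = \{ v \in p^{m_i}V_i : dv \in V_{i-1}' \}.
\]
For $i < \ell$, a cycle $v \in V_i'$ is $p^{m_i}v_1$ for a cycle $v_1$, since $V$ is torsion-free. Writing $p^cv_1 = du$, we find that $v$ is the boundary of $p^{m_{i+1}}u \in V_{i+1}'$. This proves (ii). Each $V_i'$ contains $p^{m_0}V_i$, so $h = p^{m_0}$ and $\mathfrak{a} = hB$ complete a cutoff. In \eqref{eq:cutoff_ring} the entries $X$, $Y$, and $C$ are finite, and so is the kernel $V_0/p^{2m_0}V_0$ of $B' \to \Zp$. Apply Proposition~\ref{prop:cutoff}.
\end{proof}

\section{Triangular matrices}
\label{sec:triangular}

The degree zero part of the ring we have produced is complicated, and its units would contribute unwanted cohomology. We remove it by passing to triangular matrices.

\begin{defn}
A pointed ring $\Lambda$ is \emph{elementary} if $\Lambda_0$ is a finite product of copies of $\Zp$ and the ideal $\Lambda_+$ of positive degree elements is finite. The primitive idempotents of $\Lambda_0$, one of which is $e$, are its \emph{vertices}.
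\end{defn}

Given a $\Zp$-algebra $C$, let $U_n(C)$ be the ring of upper triangular $n \times n$ matrices with diagonal entries in $\Zp$ and entries above the diagonal in $C$. The homomorphism $U_n(C) \to M_n(C)$ need not be injective or surjective, but modules over $M_n(C)$ do not notice this in low degrees.

\begin{lem}
\label{lem:triangular}
Let $U = U_n(C)$ and let $M$ be a left $M_n(C)$-module. Then $\cone(U \to M_n(C)) \Lot_U M$ is $(n-1)$-connective.
\end{lem}

\begin{proof}
Write $M$ as the module of columns with entries in a $C$-module $Y$. Let $\mathrm{Row}_j$ be the right $U$-module of rows over $C$ whose first $j-1$ entries are zero, and let $\rho_j = \mathrm{Row}_j \Lot_U M$. The map $e_{jj}U \to \mathrm{Row}_j$ and multiplication give maps
\[
	Y \xrightarrow{\alpha_j} \rho_j \xrightarrow{\beta_j} Y
\]
whose composite is the identity. In particular, $\cone(\beta_j) \simeq \cone(\alpha_j)[1]$.

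Let $S_j = e_{jj}U/\mathrm{Row}_{j+1}$, which is a copy of $\Zp$ in position $j$, and put $\sigma_j = S_j \Lot_U M$. Then $\sigma_n = Y$, and $\sigma_j \simeq \cone(\beta_{j+1})$ for $j < n$. The map $e_{jj}U \to \mathrm{Row}_j$ is bijective except in position $j$, where it is $\Zp \to C$. Writing $\Delta = \cone(\Zp \to C)$, we get
\[
	\cone(\alpha_j) \simeq \Delta \Lot \sigma_j, \qquad\text{and hence}\qquad \sigma_j \simeq (\Delta \Lot \sigma_{j+1})[1].
\]
So $\sigma_1$ and $\cone(\alpha_1)$ are $(n-1)$-connective.

Finally, $U \to M_n(C)$ is the direct sum of the maps $e_{jj}U \to \mathrm{Row}_1$. Each induces a section $Y \to \rho_1$ of $\beta_1$, and the cone of any such section is equivalent to the fiber of $\beta_1$, hence to $\cone(\alpha_1)$.
\end{proof}

\begin{prop}
\label{prop:elementary}
Let $A$ be a pointed ring whose augmentation has finite kernel. For every $\ell \geq 1$ there is an elementary pointed ring $\Lambda$ with $\Sh_i(\Lambda) \cong \Sh_i(A)$ for $i \leq \ell$.
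\end{prop}

\begin{proof}
Let $C = fA_0f$, which is finite. Then $A = (\Zp e \times C) \oplus \mathfrak{j}$, where $\mathfrak{j} = A_+ \oplus eA_0f$ is a finite ideal. Put $n = \ell + 2$, $f_0 = e$, and $f_1 = \cdots = f_n = f$, and let $A'$ be the ring of matrices indexed by $0, \ldots, n$ whose $(i,j)$ entry lies in $f_iAf_j$. It is Morita equivalent to $A$, so $\Tor^{A'}_*(\Zp,\Zp) \cong \Sh_*(A)$. We have $A' = D' \oplus \mathfrak{j}'$, where $D' = \Zp \times M_n(C)$ and $\mathfrak{j}'$ is the ideal of matrices with entries in $\mathfrak{j}$. Define
\[
	\Lambda = D \oplus \mathfrak{j}', \qquad D = \Zp \times U_n(C),
\]
where $D$ acts on $\mathfrak{j}'$ through $D'$. Give an element of degree $d$ in position $(i,j)$ the new degree $(n+1)d + j - i$. Then $\mathfrak{j}'$ and the entries of $U_n(C)$ above the diagonal lie in positive degrees, so $\Lambda$ is elementary, with $\Lambda_0 = \Zp^{n+1}$.

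The cone of $\Lambda \to A'$ is quasi-isomorphic to $K := \cone(D \to D')$, on which $\Lambda$ acts through $D$. Therefore the cone of $\Zp \to A' \Lot_\Lambda \Zp$ is
\begin{equation}
\label{eq:K}
	K \Lot_D (D \Lot_\Lambda \Zp).
\end{equation}
The homology of $D \Lot_\Lambda \Zp$ is $\Zp$ in degree zero and $\Tor_{i-1}^\Lambda(\mathfrak{j}',\Zp)$ in degree $i \geq 1$. All of these are left $D'$-modules, since $\mathfrak{j}'$ is a $(D',\Lambda)$-bimodule. By Lemma~\ref{lem:triangular}, the complex \eqref{eq:K} is $(\ell+1)$-connective. Thus $A' \Lot_\Lambda \Zp \to \Zp$ is an isomorphism on $H_i$ for $i \leq \ell$, and Lemma~\ref{lem:local} applies.
\end{proof}

\section{From rings to groups}
\label{sec:groups}

In this section $p \geq 5$ and $\ell = p-4$. We attach a finite group to an elementary pointed ring $\Lambda$, and we show that the two have the same self-extensions in degrees at most $\ell$.

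\subsection{Unit groups}

Choose $D \geq 1$ such that $\Lambda$ vanishes in degrees above $D$. Put $L = (\ell+1)D$, and choose an integer $m > L + D$ prime to $p$. Let
\[
	\tL = \bigoplus_{j \in \Z/m} \Lambda\delta_j, \qquad (a\delta_i)(b\delta_j) =
	\begin{cases}
		ab\,\delta_j, & i = j + \deg b, \\
		0, & \text{otherwise},
	\end{cases}
\]
for homogeneous $a$ and $b$. Left $\tL$-modules are the same as $\Z/m$-graded $\Lambda$-modules. The \emph{vertices} of $\tL$ are the idempotents $v\delta_j$, where $v$ is a vertex of $\Lambda$, and we call $j$ the \emph{position} of $v\delta_j$. Let $J = \bigoplus_j \Lambda_+\delta_j$, a finite nilpotent ideal. We say that there is an \emph{edge} $s \to t$ between two vertices if $tJs \neq 0$. An edge advances the position by an amount between $1$ and $D$.

Let $P = 1 + J$, a finite $p$-group. Let $T$ be the group of units $\sum_v \lambda_v v$, where $v$ runs over the vertices of $\tL$ and $\lambda_v^{p-1} = 1$. We define
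\[
	\Gamma = P \rtimes T \subseteq \tL^\times \qquad\text{and}\qquad G = \Gamma \rtimes \Z/m,
\]
where $\Z/m$ acts by translating positions. The group $G$ is solvable, and $P$ is a normal Sylow $p$-subgroup.

Each vertex $v$ gives a $\tL$-module $\Zp(v)$ of rank one, on either side, with reduction $\Fp(v)$. The group $T$ acts on it by the character $\lambda_v$, which we write additively as $[v]$. The character group of $T$ is free over $\Z/(p-1)$ on the $[v]$. The \emph{weights} of a $\Zp T$-module are the characters occurring in it, and the \emph{root} of an edge $s \to t$ is the weight $[t] - [s]$ of $tJs$ under conjugation. Finally, let
\[
	S = \mathrm{Ind}_\Gamma^G\, \Fp(e\delta_0) = \bigoplus_{j \in \Z/m} \Fp(e\delta_j).
\]
This module is absolutely simple, since its weights are distinct and are permuted transitively by $\Z/m$.

\subsection{Weights and paths}

The homology of $P$ is controlled by two observations about roots.

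\begin{lem}
\label{lem:weights}
Let $I' \subseteq I \subseteq J$ be ideals of $\tL$, let $Q = (1+I)/(1+I')$, and let $M$ be a finitely generated $\Zp[Q \rtimes T]$-module. Each weight of $H_q(Q;M)$ is the sum of a weight of $M$ and $k$ roots occurring in $I/I'$, for some $k$ with $q/2 \leq k \leq q$.
\end{lem}

\begin{proof}
The $q$th term of the minimal projective resolution of $\Zp$ over $\Zp[Q \rtimes T]$ is induced from a $\Zp T$-lattice lifting $H_q(Q;\Fp)$. It is therefore enough to treat the trivial module $\Fp$. A composition series for the bimodule $I/I'$ gives a $T$-stable central series of $Q$, whose factors have order $p$ and are acted on by roots occurring in $I/I'$. For a factor with root $\alpha$, the $q$th homology group with coefficients in $\Fp$ has weight $\lceil q/2 \rceil \alpha$. Now use the Hochschild--Serre spectral sequence repeatedly.
\end{proof}

\begin{lem}
\label{lem:paths}
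Suppose that $[v] - [w]$ is the sum of the roots of $n \leq \ell+1$ edges. Then these edges can be arranged to form a path from $w$ to $v$. If $v = w$, then $n = 0$.
\end{lem}

\begin{proof}
When the relation is written with all terms on one side, the coefficient of each vertex has absolute value at most $n + 1 < p-1$. It thus holds over $\Z$, so the edges decompose into a path from $w$ to $v$ and some oriented cycles. A nonempty oriented cycle has at least $m/D > \ell+1$ edges, so there are none.
\end{proof}

We can now verify the hypothesis of Lemma~\ref{lem:local} for $\Zp\Gamma \to \tL$.

\begin{prop}
\label{prop:units}
For every vertex $v$, the map $\Zp(v) \Lot_{\Zp\Gamma} \tL \to \Zp(v)$ is an isomorphism on $H_i$ for $i \leq \ell$.
\end{prop}

\begin{proof}
The $i$th homology group of the source is the direct sum, over the vertices $w$, of the parts of weight $[v]$ in $H_i(P; \tL w)$. Fix $w$; by symmetry we may assume that it has position $0$. Each weight of $\tL w = \Zp w \oplus Jw$ is either $[w]$, or $[w]$ plus one root.

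Suppose first that $v = w$. By Lemmas~\ref{lem:weights} and \ref{lem:paths}, the weight $[w]$ does not occur in $H_i(P; \tL w)$ for $1 \leq i \leq \ell$. The part of $H_0(P;\tL w)$ of weight $[w]$ is a quotient of $\Zp w$, and so it maps isomorphically to $\Zp(w)$.

Now let $v \neq w$. We must show that $[v]$ does not occur in $H_i(P; \tL w)$ for $0 \leq i \leq \ell$. Let $\Omega$ consist of $w$ and all vertices in positions $1, \ldots, L$, and let $\mathfrak{n}$ be the sum of the $tJs$ for which $s$ and $t$ are not both in $\Omega$. Since $m > L + D$, a nonzero product of two elements of $J$ which starts and ends in $\Omega$ has its intermediate vertex in $\Omega$. Hence $\mathfrak{n}$ is an ideal. It annihilates $\tL w$, which is supported on $\Omega$. Put $\overline{P} = P/(1+\mathfrak{n})$, and consider the spectral sequence
\[
	E^2_{a,q} = H_a\big(\overline{P};\, H_q(1+\mathfrak{n};\, \tL w)\big) \Longrightarrow H_{a+q}(P; \tL w).
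\]
If $[v]$ occurs in $E^2_{a,q}$ with $q \geq 1$ and $a + q \leq \ell$, then by Lemma~\ref{lem:weights}, $[v]-[w]$ is a sum of the roots of at most $\ell+1$ edges, one of which has an endpoint outside $\Omega$. This contradicts Lemma~\ref{lem:paths}, because a path of at most $\ell+1$ edges starting at $w$ stays in $\Omega$. It remains to show that $[v]$ does not occur in $H_a(\overline{P}; \tL w)$ for $a \leq \ell$.

No edge within $\Omega$ ends at $w$. Therefore $K = 1 + Jw$ is an abelian normal subgroup of $\overline{P}$, isomorphic to the additive group of $Jw$. Let $T_w \cong \Fp^\times$ be the factor of $T$ corresponding to $w$. It acts trivially on $\overline{P}/K$, and the character $[v]$ is trivial on it. By the Hochschild--Serre spectral sequence, it suffices to prove that
\begin{equation}
\label{eq:vanishing}
	H_q(K; \tL w)^{T_w} = 0 \qquad (0 \leq q \leq \ell).
\end{equation}
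We use the exact sequence
\[
	0 \to Jw \to \tL w \to \Zp(w) \to 0,
\]
on whose outer terms $K$ acts trivially. The group $T_w$ acts with weight $0$ on the module $Jw$, with weight $1$ on $\Zp(w)$, and with weight $-1$ on the group $K$.

By Lemma~\ref{lem:weights}, the $T_w$-weights of $H_q(K; Jw)$ are of the form $-k$, and those of $H_q(K; \Zp(w))$ are of the form $1-k$, where $q/2 \leq k \leq q$. For $q \leq \ell+1$, the first group thus has nonzero invariants only if $q = 0$, and the second only if $q = 1$ or $q = 2$. The case $q = 2$ does not arise, since $H_2(K;\Zp) = \bigwedge^2 K$ has $k = 2$. The only invariants in this range are therefore $H_1(K; \Zp(w)) = K$ and $H_0(K; Jw) = Jw$. The connecting homomorphism between them sends $1 + a$ to $\pm a$, because $(1+a)w - w = a$. It is an isomorphism, and \eqref{eq:vanishing} follows.
\end{proof}

\subsection{Realizing self-extensions}

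Combining the preceding results, we obtain the following.

\begin{thm}
\label{thm:realization}
Let $p \geq 5$, and let $B$ be a pointed ring, free of finite rank over $\Zp$, such that $\Sh_i(B)$ is finite for $1 \leq i \leq p-4$. There are a finite solvable group $G$, with a normal Sylow $p$-subgroup, and an absolutely simple $\Fp G$-module $S$ such that
\[
	\dim \Ext^i_{\Fp G}(S,S) = \dim \big(\Sh_i(B)/p\big) + \dim \big(\Sh_{i-1}(B)[p]\big) \qquad (1 \leq i \leq p-4),
\]
where $[p]$ denotes the subgroup killed by $p$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:second_cut} and \ref{prop:elementary}, there is an elementary pointed ring $\Lambda$ with $\Sh_i(\Lambda) \cong \Sh_i(B)$ for $i \leq \ell = p-4$. Let $G$ and $S$ be the group and module attached to $\Lambda$ above. By Shapiro's lemma,
\[
	\Ext^i_{\Fp G}(S,S) \cong \bigoplus_{j \in \Z/m} \Ext^i_{\Fp\Gamma}\big(\Fp(e\delta_0), \Fp(e\delta_j)\big).
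\]
For $i \leq \ell$, the dual of this vector space is
\[
	\bigoplus_j \Tor_i^{\Zp\Gamma}\big(\Zp(e\delta_j), \Fp(e\delta_0)\big)
	\cong \bigoplus_j \Tor_i^{\tL}\big(\Zp(e\delta_j), \Fp(e\delta_0)\big)
	\cong \Tor_i^\Lambda(\Zp,\Fp).
\]
The first isomorphism is the trace, which is invertible by Proposition~\ref{prop:units} and Lemma~\ref{lem:local}. The second is the decomposition of $\Tor^\Lambda_i$ by degree modulo $m$. The formula now follows from the long exact sequence associated to $0 \to \Zp \xrightarrow{p} \Zp \to \Fp \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:order} and \ref{prop:first_cut}, there is a pointed ring, free of finite rank over $\Zp$, which has $\Sh_0 = \Zp$, $\Sh_1 \cong \Sh_2 \cong \Fp$, and $\Sh_i = 0$ for $3 \leq i \leq p-4$. Theorem~\ref{thm:realization} gives self-extension groups of dimensions $1$, $2$, $1$ in degrees $1$, $2$, $3$, and of dimension $0$ in degrees $4$ through $p-4$.
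\end{proof}

\section{Self-extensions in low degrees}
\label{sec:low}

We conclude by proving Theorem~\ref{thm:low}. Here $p$ is any prime. An absolutely simple module $S$ is defined over a finite field $k$. After enlarging $k$, we may choose a finite extension $K$ of $\mathbb{Q}_p$ which splits $G$, with valuation ring $\mathfrak{o}$, uniformizer $\pi$, and residue field $k$. A \emph{lift} of $S$ is an $\mathfrak{o}G$-lattice $L$ with $L/\pi L \cong S$. If $G$ is $p$-solvable, a lift exists by the Fong--Swan theorem \cite[Theorem 38]{Ser77}. Write $d_i = \dim \Ext^i_{kG}(S,S)$.

The first statement below is well known; it is a consequence of Mazur's bound on the dimension of a deformation ring.

\begin{lem}
\label{lem:deformations}
Suppose that $d_1 \geq 1$. Then $d_2 \geq d_1$. If equality holds, then $S$ has two lifts with different characters.
\end{lem}

\begin{proof}
Let $\mathcal{R}$ be the universal deformation ring of $S$ over $\mathfrak{o}$. By \cite[\S1.6]{Maz89}, it is a quotient of $\mathfrak{o}[[x_1, \ldots, x_{d_1}]]$ by an ideal with at most $d_2$ generators, and $\mathcal{R}/\pi\mathcal{R}$ has embedding dimension $d_1$.

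Let $n = \dim S$. The image of $\mathfrak{o}G$ in $M_n(\mathcal{R})$ is a finite $\mathfrak{o}$-algebra which surjects onto $M_n(k)$. By lifting matrix units, we see that it is conjugate to $M_n(\mathcal{R}')$ for a local subalgebra $\mathcal{R}' \subseteq \mathcal{R}$, and universality forces $\mathcal{R}' = \mathcal{R}$. Thus $\mathcal{R}$ is finite over $\mathfrak{o}$, and $M_n(\mathcal{R} \otimes_{\mathfrak{o}} K)$ is a quotient of $KG$. In particular $\mathcal{R} \otimes_{\mathfrak{o}} K$ is a product of copies of $K$, indexed by distinct irreducible characters.

As $\mathcal{R}$ has Krull dimension at most one, $d_2 \geq d_1$. If $d_2 = d_1$, the relations together with $\pi$ form a system of parameters of the power series ring, hence a regular sequence. Then $\mathcal{R}$ is free over $\mathfrak{o}$, of rank $\dim_k \mathcal{R}/\pi\mathcal{R} \geq 1 + d_1 \geq 2$. Two of the projections $\mathcal{R} \to \mathfrak{o}$ give the required lifts.
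\end{proof}

A gap allows us to take the trace of the identity on a finite piece of an infinite complex.

\begin{lem}
\label{lem:euler}
If $d_3 = 0$ and $L$ and $L'$ are lifts of $S$, then
\[
	1 - d_1 + d_2 = \dim_K \Hom_{KG}(K \otimes_{\mathfrak{o}} L, K \otimes_{\mathfrak{o}} L').
\]
\end{lem}

\begin{proof}
The object $\mathbf{R}\!\Hom_{\mathfrak{o}G}(L,L')$ is represented by a cochain complex of finitely generated free $\mathfrak{o}$-modules whose reduction computes $\Ext^*_{kG}(S,S)$. After removing contractible summands, its $i$th term has rank $d_i$. Since $d_3 = 0$, the terms of degree at most two form a direct summand. Over $K$ the cohomology of the whole complex is concentrated in degree zero, so the Euler characteristic of this summand is the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Lemma~\ref{lem:deformations} gives $d_2 \geq d_1 \geq 1$. Suppose that $S$ has a lift $L$ and that $d_3 = 0$. Taking $L' = L$ in Lemma~\ref{lem:euler} shows that $1 - d_1 + d_2 = 1$, so $d_2 = d_1$. By Lemma~\ref{lem:deformations}, there are then two lifts with different characters. Applying Lemma~\ref{lem:euler} to them gives $1 - d_1 + d_2 = 0$, a contradiction.
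\end{proof}

\begin{rmk}
Two cases are left open. Our weight argument requires $p \geq 11$ in order to reach degree four, so we do not know whether Conjecture~\ref{conj:main} fails in characteristics $2$, $3$, $5$, and $7$. We also do not know whether $\Ext^3(S,S)$ can vanish for a simple module $S$ which has a nonsplit self-extension and does not lift to characteristic zero.
\end{rmk}

\end{document}
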